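\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\textit{(\roman*)}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\DN}{\Delta_{\mathcal N}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The Boussinesq system beyond Lipschitz domains:\\ Critical well-posedness with fractal boundaries\\ and its failure in H\"older domains}
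\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for the three-dimensional Boussinesq system with critical data in $L^3\times L^1$ in every bounded uniform domain. The boundary may be fractal, of any dimension below $3$. Solutions are local in time for arbitrary data, global and exponentially stabilizing for small data, and unique among all Leray--Hopf solutions. In particular, Kato's theorem for the Navier--Stokes equations extends to these domains. This happens although, as we show, the Stokes semigroup need not be bounded on $L^3_\sigma$ there. The substitute is a resolvent estimate in the critical Morrey space, which comes from De Giorgi's theorem applied to the pressure.

We also show that no modulus of continuity weaker than the Lipschitz one can replace the geometric assumption. For each such modulus we construct a domain, smooth except at one point, in which the Stokes semigroup is unbounded on $L^p_\sigma$ for every $p\neq2$, and in which the Navier--Stokes equations exhibit norm inflation from $L^3$ to the critical Morrey space.
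\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{State of the art and main theorems}

In a bounded domain $\Omega\subset\RR^3$, we consider the velocity $u$, the pressure $\pp$ and the temperature $\theta$ of a buoyant incompressible fluid:
\begin{equation}\tag{BSQ}\label{BSQ}
\left\{\begin{aligned}
\partial_tu-\Delta u+\nabla\pp+\dv(u\otimes u)&=\theta e_3,\quad \dv u=0&&\text{in }(0,T)\times\Omega,\\
\partial_t\theta-\Delta\theta+\dv(\theta u)&=0&&\text{in }(0,T)\times\Omega,\\
u=0,\quad\partial_{\mathbf n}\theta&=0&&\text{on }(0,T)\times\partial\Omega,\\
(u,\theta)(0)&=(u_0,\theta_0).
\end{aligned}\right.
\end{equation}
Viscosity and diffusivity are set to $1$; other positive values only change the constants. The norm of $L^3\times L^1$ is invariant under the scaling $(u_0,\theta_0)\mapsto(\lambda u_0(\lambda\cdot),\lambda^3\theta_0(\lambda\cdot))$. So is the Morrey norm
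\[
\|u_0\|_{M}:=\sup_{x\in\RR^3,\,r>0}r^{-1/2}\|u_0\|_{L^2(\Omega\cap B_r(x))}\lesssim\|u_0\|_{L^3(\Omega)}.
\]
We ask how rough $\Omega$ may be if \eqref{BSQ} is to be well posed for such data.

In $\RR^3$, the $L^3$ theory for $\theta=0$ is due to Kato \cite{Ka}; see \cite{GM,Ta} for Morrey spaces and \cite{BH,BM} for the coupled system. Gaudin \cite{Ga} treated \eqref{BSQ} in bounded Lipschitz domains for data in $B^0_{3,1}\times B^{-1}_{3/2,1}$. Data in $B^0_{3,2}\times B^{-1}_{3/2,2}$, and uniqueness of weak solutions in the corresponding critical classes, require a $C^{1,\alpha}$ boundary with $\alpha>1/3$ in that work, which raises the question of the minimal boundary regularity.

For $\theta=0$, Tolksdorf \cite{To} proved Kato's theorem in Lipschitz domains, on the basis of Shen's resolvent estimates \cite{Sh12}. Following \cite{GS}, Shen \cite{Sh26} recently showed that the Stokes semigroup of a bounded Lipschitz domain of $\RR^3$ is bounded on $L^p_\sigma$ for $3/2-\varepsilon<p\leqslant\infty$. These results rest on estimates for $\nabla u$ and $\pp$ on the boundary, which have no meaning if the boundary is fractal. In general domains one has a Hilbert space theory \cite{So,Mo,FSV}. Its hypotheses, such as $u_0\in D(A^{1/4})$, are expressed through the Stokes operator $A$ and do not cover $L^3$.

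\begin{definition}
A domain $\Omega$ is \emph{$K$-uniform} if any $x,y\in\Omega$ are joined by a curve of length at most $K|x-y|$ such that, for each point $z$ of the curve, the shorter of the two subarcs ending at $z$ has length at most $K\operatorname{dist}(z,\partial\Omega)$.
\end{definition}

Bounded Lipschitz domains and non-tangentially accessible domains, snowflakes among them, are uniform. No graph structure, rectifiability or thickness of the complement is required. Our main result is the following; Leray--Hopf solutions are defined in Section~\ref{sec:not}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\RR^3$ be a bounded $K$-uniform domain, let $(u_0,\theta_0)\in L^3_\sigma(\Omega)\times L^1(\Omega)$, and let $\bar\theta_0$ be the mean of $\theta_0$. There is $\varepsilon_0=\varepsilon_0(K)>0$ such that, if either
\begin{itemize}
\item $T=\infty$ and $\|u_0\|_M+\|\theta_0-\bar\theta_0\|_{L^1}\leqslant\varepsilon_0$, or
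\item the data are arbitrary and $T>0$ is small enough, depending on them,
\end{itemize}
then \eqref{BSQ} has exactly one Leray--Hopf solution on $(0,T)$. It satisfies the energy equality, one has $u\in C([0,T);L^2)\cap L^\infty_{\rm loc}((0,T);H^1_0)$, and for $0<t<T$
\begin{equation}\label{eq:main}
\|u(t)\|_M+t^{1/8}\sup_x\|u(t)\|_{L^4(\Omega\cap B_{\sqrt t}(x))}+t^{3/2}\|\theta(t)-\bar\theta_0\|_{L^\infty}\lesssim_K\|u_0\|_M+\|\theta_0-\bar\theta_0\|_{L^1}.
\end{equation}
If $T=\infty$, then $(u(t),\theta(t))\to(0,\bar\theta_0)$ exponentially fast in $L^3\times L^\infty$.
\end{theorem}

The linear result behind it reads as follows. For $\rho>0$ and $\beta\geqslant0$ we set
\[
M^\beta_\rho(f):=\sup_{x\in\RR^3,\,r\geqslant\rho}r^{-1/2-\beta}\|f\|_{L^2(\Omega\cap B_r(x))},\qquad M_\rho:=M^0_\rho .
\]

\begin{theorem}\label{thm:res}
Let $\Omega\subset\RR^3$ be a bounded $K$-uniform domain and let $0<\mu<\pi$. There are $\alpha=\alpha(K)\in(0,1)$ and $p_0=p_0(K,\mu)\in(2,3)$ with the following property. If $\lambda\ne0$, $|\arg\lambda|\leqslant\mu$, $f,F\in L^2$, and $u\in H^1_0$ solves
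\[
\lambda u-\Delta u+\nabla\pp=f+\dv F,\qquad\dv u=0,
\]
then, with constants depending only on $K$ and $\mu$,
\begin{enumerate}
\item $M^\beta_\rho\big(|\lambda||u|+|\lambda|^{1/2}|\nabla u|\big)\lesssim M^\beta_\rho\big(|f|+|\lambda|^{1/2}|F|\big)$ for $\rho\geqslant|\lambda|^{-1/2}$ and $0\leqslant\beta\leqslant\alpha/2$;
\item $|\lambda|\|u\|_{L^p}\lesssim\|f\|_{L^p}$ for $p_0'\leqslant p\leqslant p_0$, provided $F=0$.
\end{enumerate}
\end{theorem}

H\"older domains are the other natural extension of the Lipschitz class. For them, both \eqref{eq:main} and Shen's theorem are false.

\begin{theorem}\label{thm:holder}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(s)/s\to\infty$ as $s\to0$. There is a bounded domain $\Omega\subset\RR^3$ whose boundary is smooth except at one point, near which it is the graph of a function with modulus of continuity $\omega$, such that the following holds.
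\begin{enumerate}
\item For every $p\in[1,\infty]\setminus\{2\}$, the quotient $\|e^{-tA}f\|_{L^p}/\|f\|_{L^p}$ is unbounded over $0<t<1$ and $0\neq f\in\Cs(\Omega)$.
\item There are $u_0^k\in\Cs(\Omega)$ and $t_k\to0$ such that $\|u_0^k\|_{L^3}\to0$, whereas any Leray--Hopf solutions with data $(u_0^k,0)$ satisfy $\sup_{t<t_k}\|u^k(t)\|_M\to\infty$. In particular, $\sup_{t<t_k}\|u^k(t)\|_{L^3}\to\infty$.
\end{enumerate}
\end{theorem}

Finally, Theorem~\ref{thm:res}\,\textit{(ii)} admits no exponent $p_0>2$ independent of $K$, even for solenoidal $f$.

\begin{theorem}\label{thm:dust}
For every $p>2$ there is a bounded uniform domain in which $\|e^{-tA}f\|_{L^p}/\|f\|_{L^\infty}$ is unbounded over $0<t<1$ and $0\ne f\in\Cs(\Omega)$.
\end{theorem}

Let us comment on these statements.
\begin{itemize}
\item To our knowledge, Theorem~\ref{thm:main} is new already for $\theta=0$. Its uniqueness part assumes no critical bound on the competing solution.
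\item The velocity spaces of \cite{Ga} are contained in $L^3$. Its temperature spaces have the scaling of $L^1$, but are not comparable with it.
\item By Theorem~\ref{thm:dust} and linearization, \eqref{eq:main} becomes false if $M$ is replaced by $L^3$ on both sides. Theorem~\ref{thm:main} is therefore out of reach of semigroup theory on $L^3_\sigma$.
\item We do not claim that uniformity is necessary. For instance, general John domains are left open.
\end{itemize}

\subsection{Strategy and road map}

Above the viscous length $|\lambda|^{-1/2}$, a solution of the homogeneous resolvent problem is close to the potential flow $-\nabla\pp/\lambda$, and $\pp$ is close to a harmonic function with Neumann boundary condition. In a uniform domain such functions are H\"older continuous with some small exponent $\alpha$, so their Dirichlet energy on $B_r$ decays like $r^{1+2\alpha}$. The critical Morrey norm asks for the decay $r$. Hence any positive $\alpha$ suffices. The same margin makes the temperature depend in a Lipschitz way on the velocity at the critical level, which gives uniqueness.

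The Neumann problem for the pressure is central in \cite{AG,GS}. Regularity by comparison above a microscopic scale goes back to \cite{AL}, and was used for stationary flows over rough walls in \cite{HPZ}. The splitting of the data in our uniqueness proof follows Calder\'on \cite{Ca} and Barker \cite{Ba}.

Theorem~\ref{thm:holder} rests on a row of thin pillars with a few gaps. The initial flow passes freely between the pillars. Viscosity closes the row almost at once, and inertia then drives the fluid through the gaps.

Section~\ref{sec:lin} contains the linear and bilinear estimates, Section~\ref{sec:wp} the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:cex} the counterexamples. Appendix~\ref{app} gathers the known facts on uniform domains that we use.

\subsection{Notations and notion of solution}\label{sec:not}

Functions on $\Omega$, and their gradients, are extended by zero. We write $\Omega_r(x)=\Omega\cap B_r(x)$, $\ell=\operatorname{diam}\Omega$, $d=\operatorname{dist}(\cdot,\partial\Omega)$, $\|\cdot\|_q=\|\cdot\|_{L^q}$ and $\|\cdot\|_{q,E}=\|\cdot\|_{L^q(E)}$. The spaces $L^q_\sigma$ and $V$ are the closures of $\Cs(\Omega)$ in $L^q$ and $H^1_0$, and $V$ and $H^1_0$ are normed by $\|\nabla\cdot\|_2$. The Stokes operator $A$ and the operator $-\DN$ are defined by the Dirichlet integral on $V$ and on $H^1(\Omega)$. With $\PP$ the orthogonal projection onto $L^2_\sigma$, we put $S(t)=e^{-tA}\PP$, which extends to $V'$. The energy space is $E_T=L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V)$.

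In Sections~\ref{sec:lin} and~\ref{sec:wp}, $\Omega$ is bounded and $K$-uniform. Unless otherwise stated, constants there depend only on $K$ (and $\mu$), and so does the small exponent $\eta>0$, which may change from line to line.

\begin{definition}\label{def:LH}
For $T<\infty$, a \emph{Leray--Hopf solution} is a pair $(u,\theta)$ attaining the initial data such that:
\begin{enumerate}
\item $u\in E_T$ is weakly continuous in $L^2$, solves the first equation when tested with $\Cs(\Omega)$, and satisfies $\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\leqslant\|u_0\|_2^2+2\int_0^t\!\int\theta u_3$ for all $t$;
\item $\theta\in C([0,T];L^1)$, $\theta\in L^\infty((\tau,T)\times\Omega)\cap L^2(\tau,T;H^1)$ for all $\tau>0$, and $\langle\partial_t\theta,\varphi\rangle+\int\nabla\theta\cdot\nabla\varphi=\int\theta u\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega)$.
\end{enumerate}
For $T=\infty$ we ask this on every bounded interval.
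\end{definition}

\section{Functional setting: Linear theory and bilinear estimates}\label{sec:lin}

\subsection{The Neumann Laplacian}

From now on $\alpha$ is the exponent of Proposition~\ref{prop:heat}. We set $\langle g\rangle_{q,\rho}=\sup_x\rho^{-3/q}\|g\|_{q,B_\rho(x)}$.

\begin{lemma}\label{lem:heat}
For $0<s<\sigma$,
\[
\langle\nabla e^{(\sigma-s)\DN}g\rangle_{2,\sqrt s}\lesssim(\sigma-s)^{-7/8}\sigma^{3/8}(\sigma/s)^{(1-\alpha)/2}\langle g\rangle_{4/3,\sqrt\sigma}.
\]
\end{lemma}

\begin{proof}
Put $\tau=\sigma-s$, $r=\sqrt s$, and normalize $\langle g\rangle_{4/3,\sqrt\sigma}=1$. Let $h=\int k_\tau(\cdot,y)g(y)\,dy$, with $k_\tau$ from Proposition~\ref{prop:heat}. It differs from $e^{\tau\DN}g$ by a constant. For any constant $c$, Caccioppoli's inequality gives
\[
\|\nabla h\|_{2,\Omega_r}^2\lesssim r^{-2}\|h-c\|_{2,\Omega_{2r}}^2+\|h-c\|_{2,\Omega_{2r}}\|\Delta h\|_{2,\Omega_{2r}}.
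\]
If $\sigma\leqslant2s$, the Gaussian bounds and Young's inequality give $\|h\|_{2,\Omega_{2r}}+\tau\|\Delta h\|_{2,\Omega_{2r}}\lesssim\tau^{-3/8}r^{9/4}$, and we take $c=0$. If $\sigma>2s$, then $\tau\sim\sigma$, $|\Delta h|\lesssim\sigma^{-1}$, and the oscillation of $h$ on $\Omega_{2r}$ is $\lesssim(s/\sigma)^{\alpha/2}$. We then take for $c$ a value of $h$ on $\Omega_{2r}$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $x\in\Omega$, $R\leqslant\ell$ and $0<\delta\leqslant1$. Let $\psi$ vanish outside $\Omega_R=\Omega_R(x)$, with mean zero and $|\psi|\leqslant2$, and let $-\DN\varphi=\psi$. There is $\chi\in C_c^\infty(\Omega_R)$ such that
\[
\|(1-\chi)\nabla\varphi\|_{2,\Omega_R}\lesssim\delta^\eta R^{5/2},\qquad\|\chi\nabla\varphi\|_2+\delta R\|\nabla(\chi\nabla\varphi)\|_2\lesssim R^{5/2}.
\]
\end{lemma}

\begin{proof}
We have $\|\nabla\varphi\|_2\lesssim\|\psi\|_{6/5}\lesssim R^{5/2}$. Every ball $B$ of radius $s$ satisfies $s(\fint_{2B}|\psi|^2)^{1/2}\lesssim R$. Thus Caccioppoli's inequality and Proposition~\ref{prop:geo}\,\textit{(ii)} give
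\[
\Big(\fint_B|\nabla\varphi|^2\Big)^{1/2}\lesssim\Big(\fint_{CB}|\nabla\varphi|^{6/5}\Big)^{5/6}+R.
\]
By Proposition~\ref{prop:gehring}, $(\fint_{B_R(x)}|\nabla\varphi|^p)^{1/p}\lesssim R$ for some $p>2$. Choose $0\leqslant\chi\leqslant1$ vanishing within distance $\delta R$ of $\partial\Omega_R$, equal to $1$ beyond distance $2\delta R$, with $|\nabla\chi|\lesssim(\delta R)^{-1}$. The first bound follows from H\"older's inequality and Proposition~\ref{prop:geo}\,\textit{(i)}. The second is the interior $H^2$ estimate.
\end{proof}

\subsection{The Stokes operator}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Dilations preserve $K$, so we may assume $|\lambda|=1$. Put $e=|u|+|\nabla u|$ and $b=|f|+|F|$. The energy estimate reads $\|e\|_2\lesssim\|b\|_2$. If $\ell\leqslant1$, it implies both assertions, by the inequalities of Sobolev and H\"older. Assume $\ell>1$.

\step1 We split the pressure. Fix $0\leqslant k\in C_c^\infty(B_1(0))$ equal to $1$ on $B_{1/2}(0)$, and define on $\Omega$
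\[
q(x)=\frac{\int_\Omega k(x-y)\pp(y)\,dy}{\int_\Omega k(x-y)\,dy},\qquad\pi=\pp-q.
\]
The denominator is $\gtrsim1$. Adding a constant to $\pp$ changes neither $\nabla q$ nor $\pi$. Since $\nabla\pp=f-\lambda u+\dv(F+\nabla u)$, Proposition~\ref{prop:geo}\,\textit{(iii)} yields
\[
|\nabla q(x)|+\|\pi\|_{2,\Omega_1(x)}\lesssim\inf_c\|\pp-c\|_{2,\Omega_2(x)}\lesssim\|e+b\|_{2,B_C(x)}.
\]
Hence, for concentric balls with any center and $r\geqslant1$,
\begin{equation}\label{eq:split}
\|\nabla q\|_{2,\Omega_r}+\|\pi\|_{2,\Omega_r}\lesssim\|e+b\|_{2,B_{Cr}}.
\end{equation}
Now test the equation with $\xi^2\bar u$, where $\xi$ is a cutoff between $B_r$ and $B_{2r}$. The pressure contributes $2\int(\pp-c)\xi\nabla\xi\cdot\bar u$. Since $|\lambda s+s'|\gtrsim s+s'$ for $s,s'\geqslant0$, Young's inequality and \eqref{eq:split} give
\begin{equation}\label{eq:cacc}
\|e\|_{2,B_r}\lesssim r^{-1}\inf_c\|q-c\|_{2,\Omega_{2r}}+r^{-1}\|e+b\|_{2,B_{Cr}}+\|b\|_{2,B_{2r}},\qquad r\geqslant1.
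\end{equation}

\step2 We show that $q$ is almost harmonic. Fix a center in $\Omega$ and $1\leqslant R\leqslant\ell$. Put $Y=\|e+b\|_{2,B_{CR}}$, with $C$ large. Let $g\in H^1(\Omega)$, with mean zero on $\Omega_R$, solve
\[
\int_\Omega\nabla g\cdot\nabla\varphi=\int_{\Omega_R}(\nabla q+\lambda u)\cdot\nabla\varphi,\qquad\varphi\in H^1(\Omega).
\]
Then $\|\nabla g\|_2+\|g\|_{6,\Omega_R}\lesssim Y$. As $u$ is orthogonal to gradients, $h=q-g$ is Neumann-harmonic in $\Omega_R$. Poincar\'e's inequality gives $\inf_c\|h-c\|_{2,\Omega_R}\lesssim RY$. So, by Proposition~\ref{prop:heat},
\begin{equation}\label{eq:h}
r^{-1}\inf_c\|h-c\|_{2,\Omega_{2r}}\lesssim(r/R)^{1/2+\alpha}Y,\qquad r\leqslant R/4.
\end{equation}
To estimate $g$, write $\|g\|_{1,\Omega_R}=\int g\psi$ with $\psi$ as in Lemma~\ref{lem:layer}. With $\varphi$ and $\chi$ from that lemma, and using $\nabla q+\lambda u=f+\dv(F+\nabla u-\pi I)$, we get
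\begin{align*}
\|g\|_{1,\Omega_R}&=\int_{\Omega_R}(\nabla q+\lambda u)\cdot(1-\chi)\nabla\varphi+\int f\cdot\chi\nabla\varphi-\int(F+\nabla u-\pi I):\nabla(\chi\nabla\varphi)\\
&\lesssim R^{5/2}\big(\delta^\eta Y+\|b\|_{2,B_R}+(\delta R)^{-1}Y\big).
\end{align*}
Take $\delta=R^{-1/2}$ and interpolate with the $L^6$ bound:
\begin{equation}\label{eq:g}
\|g\|_{2,\Omega_R}\lesssim R\big(R^{-\eta}Y+\|b\|_{2,B_R}\big)^{2/5}Y^{3/5}.
\end{equation}

\step3 We prove \textit{(i)}. Let $N\geqslant4$, $r\geqslant1$ and $R=Nr$. If $R\leqslant\ell$, then \eqref{eq:cacc}--\eqref{eq:g} and Young's inequality give
\[
\|e\|_{2,B_r}\leqslant C\big(N^{-1/2-\alpha}+Nr^{-\eta}\big)\|e\|_{2,B_{CR}}+C_N\|b\|_{2,B_{CR}}.
\]
If $R>\ell$, this holds by the energy estimate. Restricting the centers to $\Omega$ changes $M^\beta_\rho$ by a bounded factor only. Therefore, for $\rho\geqslant1$,
\[
M_\rho^\beta(e)\leqslant C\big(N^{-\alpha/2}+N^2\rho^{-\eta}\big)M_\rho^\beta(e)+C_NM_\rho^\beta(b).
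\]
These quantities are finite because $e,b\in L^2$. Fix $N$, and then $\rho_0$, so that the first coefficient is at most $1/2$ for $\rho\geqslant\rho_0$. This gives \textit{(i)} for $\rho\geqslant\rho_0$. For $1\leqslant\rho<\rho_0$, use $M^\beta_\rho(e)\leqslant\rho_0M^\beta_{\rho_0}(e)$.

\step4 We prove \textit{(ii)}. On each cube $Q$ of the unit lattice put $e^\sharp=\|e\|_{2,Q}$ and $b^\sharp=\|b\|_{2,Q}$. We claim that every ball $B$ satisfies
\[
\Big(\fint_B|e^\sharp|^2\Big)^{1/2}\lesssim\Big(\fint_{CB}|e^\sharp|^{6/5}\Big)^{5/6}+\Big(\fint_{CB}|b^\sharp|^2\Big)^{1/2}.
\]
For radii at most $1$, this holds because each cube meeting $B$ fills a fixed fraction of $2B$. For larger radii we use \eqref{eq:cacc}. Its first term is handled by Proposition~\ref{prop:geo}\,\textit{(ii)} and the pointwise bound on $\nabla q$, and its second term by the inclusion $\ell^{6/5}\subset\ell^2$ of sequence spaces.

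Proposition~\ref{prop:gehring}, applied to balls increasing to $\RR^3$, gives $\|e^\sharp\|_p\lesssim\|b^\sharp\|_p$ for $2<p\leqslant p_0$. On the other hand $\|u\|_p\lesssim\|e^\sharp\|_p$ by Sobolev's inequality, and $\|b^\sharp\|_p\leqslant\|f\|_p$. The range $p<2$ follows by duality.
\end{proof}

We now fix $\mu=3\pi/4$ and represent $S(t)$ by a contour integral on which $|\lambda|\geqslant1/t$. For $v=S(t)(f+\dv F)$ and $\rho\geqslant\sqrt t$ we obtain
\begin{equation}\label{eq:sg}
M^\beta_\rho\big(|v|+\sqrt t\,|\nabla v|\big)\lesssim M^\beta_\rho\big(|f|+t^{-1/2}|F|\big),\qquad\|S(t)f\|_{p_0}\lesssim\|f\|_{p_0}.
\end{equation}

\begin{lemma}\label{lem:L4}
There is $\gamma=\gamma(K)\in(0,1/4]$ such that $\int_0^t\|S(s)f\|_4^4\,ds\leqslant C_{\Omega,T}\|f\|_3^4\,t^{2\gamma}$ for $t\leqslant T<\infty$.
\end{lemma}

\begin{proof}
Let $\|f\|_3=1$, $v=S(s)f$ and $\rho=\sqrt s$. For the cubes $Q$ of a lattice of side $\rho$, put $a_Q=\|\nabla v\|_{2,Q}+\rho^{-1}\|v\|_{2,Q}$. Then $a_Q\lesssim\rho^{-1/2}$ by \eqref{eq:sg}, and $\sum a_Q^2\leqslant C_\Omega\rho^{-2}$. Hence $\|v\|_6^6\lesssim\sum a_Q^6\leqslant C_\Omega s^{-2}$. Interpolating with $\|v\|_{p_0}\leqslant C_\Omega$, we get $\|v\|_4\leqslant C_\Omega s^{-\kappa/3}$, where $\frac14=\frac{1-\kappa}{p_0}+\frac\kappa6$. Since $p_0>2$, we have $\kappa<3/4$.
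\end{proof}

\subsection{Estimates for the solution operators}

In this subsection $T<\infty$, and the constants do not depend on $T$. Constant temperatures are absorbed by the pressure, so from now on we assume $\bar\theta_0=0$.

\begin{notation}
We set
\begin{gather*}
\{v\}_t=t^{1/8}\sup_x\|v\|_{4,B_{\sqrt t}(x)}\ \leqslant\ [v]_t=t^{1/4}M_{\sqrt t}(|v|^2)^{1/2},\\
\|u\|_X=\sup_{t<T}\,[u(t)]_t,\qquad\|w\|_{Z_a}=\sup_{t<T}t^{-a}\|w\|_{E_t},\qquad\|\Theta\|_Y=\sup_{t<T}t^{1/4}\|\Theta(t)\|_{H^{-1}},
\end{gather*}
and we introduce the operators
\[
\mathrm B(u,v)(t)=-\int_0^tS(t-s)\dv(u\otimes v)(s)\,ds,\qquad\mathrm L(\Theta)(t)=\int_0^tS(t-s)(\Theta(s)e_3)\,ds.
\]
\end{notation}

Let $Q$ run over a lattice of cubes of side $\sqrt t$. We use $\|v\|_{4,Q}\leqslant\|v\|_{2,Q}^{1/4}\|v\|_{6,Q}^{3/4}$ and the local Sobolev inequality, and sum over all cubes or over those meeting a given ball. For $v\in H^1_0$ this gives
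\begin{align}
\textstyle\sum_Q\|v\|_{4,Q}^2&\lesssim\|v\|_2^{1/2}\big(\|\nabla v\|_2+t^{-1/2}\|v\|_2\big)^{3/2},\label{eq:GN}\\
\||u||v|\|_2&\lesssim\{u\}_t\big(\|\nabla v\|_2+t^{-1/2}\|v\|_2\big),\label{eq:mult}\\
[v]_t&\lesssim M_{\sqrt t}(v)^{1/4}M_{\sqrt t}\big(|v|+\sqrt t\,|\nabla v|\big)^{3/4}.\label{eq:GNM}
\end{align}
By Proposition~\ref{prop:geo}, \eqref{eq:GN} also holds for $v\in H^1(\Omega)$ with mean zero.

\begin{proposition}\label{prop:B}
For $t<T$ and $a\in\{\gamma,1/4\}$:
\begin{enumerate}
\item $[S(t)f]_t+M_{\sqrt t}(S(t)f)\lesssim\|f\|_M$, and $[S(t)f]_t\to0$ as $t\to0$ if $f\in L^3_\sigma$;
\item $[\mathrm B(u,v)(t)]_t+M_{\sqrt t}(\mathrm B(u,v)(t))\lesssim\|u\|_X\|v\|_X$;
\item $\||u||w|\|_{L^2(0,t;L^2)}\lesssim t^a\|u\|_X\|w\|_{Z_a}$, and $\|\mathrm B(u,w)\|_{Z_a}+\|\mathrm B(w,u)\|_{Z_a}\lesssim\|u\|_X\|w\|_{Z_a}$;
\item $\|\mathrm L(\Theta)\|_{Z_{1/4}}\lesssim\|\Theta\|_Y$, and $\|\mathrm L(\Theta)\|_X+\|\Theta\|_Y\lesssim\sup_{t<T}t^{1/4}\|\Theta(t)\|_{6/5}$.
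\end{enumerate}
\end{proposition}

\begin{proof}
The bound in \textit{(i)} follows from \eqref{eq:sg} and \eqref{eq:GNM}. The limit follows by density, since $[v]_t\leqslant t^{1/8}\|v\|_4$.

For \textit{(ii)}, note that $M_{\sqrt t}((u\otimes v)(s))\leqslant s^{-1/2}\|u\|_X\|v\|_X$ for $s<t$. Apply \eqref{eq:sg} at time $t-s$ with $\rho=\sqrt t$, and then \eqref{eq:GNM}. The left side is bounded by a multiple of
\[
\|u\|_X\|v\|_X\int_0^tt^{3/8}(t-s)^{-7/8}s^{-1/2}\,ds\lesssim\|u\|_X\|v\|_X.
\]

The Duhamel integral maps $L^2(0,t;V')$ boundedly into $E_t$. Together with \eqref{eq:mult}, this gives \textit{(iii)} and the first part of \textit{(iv)}. The rest follows from $L^{6/5}\subset H^{-1}$ and $\|S(\tau)g\|_4\lesssim\tau^{-7/8}\|g\|_{6/5}$, both consequences of $H^1_0\subset L^6$.
\end{proof}

\begin{remark}\label{rem:H1}
Both $\nabla S(\tau)$ and $\nabla e^{\tau\DN}$ map $L^{4/3}$ to $L^2$ with norm $\lesssim\tau^{-7/8}$. Consider, on a bounded time interval, the Stokes or the heat equation with an additional term $b\cdot\nabla v$, where $b\in L^\infty(L^4\cap L^2_\sigma)$, with force in $L^\infty(L^2)$ and datum in the form domain. Its Duhamel formula is a weakly singular Volterra equation, which is solvable in $L^\infty(H^1)$. The energy solution is unique, so it belongs to $L^\infty(H^1)$.
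\end{remark}

We turn to the temperature. The bounds of the next proposition go back to Nash \cite{Na}.

\begin{proposition}\label{prop:nash}
For each $v\in E_T$ there is a unique $\theta=\theta[v]$ as in Definition~\ref{def:LH}\,(ii), with velocity $v$ and datum $\theta_0$. It satisfies $\|\theta(t)\|_q\lesssim t^{-\frac32(1-\frac1q)}\|\theta_0\|_1$ for $1\leqslant q\leqslant\infty$. Moreover,
\[
m(T):=\sup_{v\in E_T}\sup_{t<T}\big(t^{1/4}\|\theta[v](t)\|_{6/5}+t^{3/4}\|\theta[v](t)\|_2\big)
\]
satisfies $m(T)\lesssim\|\theta_0\|_1$, and $m(T)\to0$ as $T\to0$.
\end{proposition}

\begin{proof}
For positive times $\theta v\in L^2(L^2)$, so we may test with $\Phi'(\theta)$ for smooth convex $\Phi$. The transport term vanishes. Thus all $L^q$ norms are nonincreasing, which gives uniqueness. For bounded data, existence follows by approximating $v$ in $L^2(V)$ by bounded solenoidal fields. The $L^1$ contraction extends it to integrable data.

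The mean of $\theta$ stays zero, so Proposition~\ref{prop:geo}\,\textit{(ii)} gives
\[
\tfrac{d}{dt}\|\theta\|_2^2=-2\|\nabla\theta\|_2^2\leqslant-c\|\theta\|_2^{10/3}\|\theta_0\|_1^{-4/3}.
\]
This proves the case $q=2$. The adjoint equation has the same form, so duality gives $q=\infty$, and interpolation the other exponents. For the limit, split $\theta_0$ into a bounded part and a part small in $L^1$, both with mean zero.
\end{proof}

\begin{proposition}\label{prop:stab}
There is $\varepsilon_1(K)>0$ such that, if $u,v\in E_T$ and $\|u\|_X\leqslant\varepsilon_1$, then
\[
\|\theta[v]-\theta[u]\|_Y\lesssim m(T)\|v-u\|_{Z_{1/4}}.
\]
\end{proposition}

\begin{proof}
Put $w=v-u$, $\vartheta=\theta[v]$ and $\Theta=\vartheta-\theta[u]$. Fix $t<T$ and $\varphi\in C_c^\infty(\Omega)$ with $\|\nabla\varphi\|_2\leqslant1$. Let $\zeta$ be the bounded energy solution of $\partial_s\zeta+\DN\zeta+u\cdot\nabla\zeta=0$ on $(0,t)$ with $\zeta(t)=\varphi$. Then $\frac d{ds}\int\Theta\zeta=\int\vartheta w\cdot\nabla\zeta$, and $\Theta(s)\to0$ in $L^1$ as $s\to0$. Hence
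\begin{equation}\label{eq:dual}
\Big|\int\Theta(t)\varphi\Big|\leqslant\int_0^t\!\!\int|\vartheta||w||\nabla\zeta|.
\end{equation}

\step1 We estimate $G(s)=\langle\nabla\zeta(s)\rangle_{2,\sqrt s}$, which is bounded on $(\tau,t)$ for each $\tau>0$ by Remark~\ref{rem:H1}. H\"older's inequality gives $\langle u\cdot\nabla\zeta(\sigma)\rangle_{4/3,\sqrt\sigma}\leqslant\varepsilon_1\sigma^{-1/2}G(\sigma)$. By Duhamel's formula and Lemma~\ref{lem:heat},
\[
G(s)\lesssim t^{-3/4}(t/s)^{(1-\alpha)/2}+\varepsilon_1\int_s^t(\sigma-s)^{-7/8}\sigma^{-1/8}(\sigma/s)^{(1-\alpha)/2}G(\sigma)\,d\sigma.
\]
For the first term we used $\|\nabla e^{(t-s)\DN}\varphi\|_2\leqslant1$ if $s\geqslant t/2$, and $\langle\varphi\rangle_{4/3,\sqrt t}\lesssim t^{-1/4}\|\varphi\|_6$ otherwise. Since $\int_1^\infty(y-1)^{-7/8}y^{-1/8-\alpha/4}\,dy<\infty$, the last term can be absorbed in the norm $\sup_{\tau<s<t}s^{1/2-\alpha/4}G(s)$ when $\varepsilon_1$ is small. Thus
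\[
G(s)\lesssim t^{-1/4}s^{-1/2}(s/t)^{\alpha/4}.
\]

\step2 Let $I=(s/2,s)$ with $s\leqslant t$. On $I$, the norms of $\vartheta$ and $w$ in $L^\infty(L^2)$, and those of their gradients in $L^2(L^2)$, are $\lesssim m(T)s^{-3/4}$ and $\lesssim s^{1/4}\|w\|_{Z_{1/4}}$ respectively. Using cubes of side $\sqrt s$, then \eqref{eq:GN} and H\"older's inequality in time, we find
\[
\int_I\!\int|\vartheta||w||\nabla\zeta|\lesssim s^{3/4}\sup_IG\int_I\sum_Q\|\vartheta\|_{4,Q}\|w\|_{4,Q}\lesssim s^{1/2}\sup_IG\ m(T)\|w\|_{Z_{1/4}}.
\]
By Step 1 these bounds are summable over $s=2^{-n}t$, $n\geqslant0$, and \eqref{eq:dual} gives the claim.
\end{proof}

\section{Well-posedness and asymptotics}\label{sec:wp}

We prove Theorem~\ref{thm:main}. Let $T<\infty$, $u_L=S(\cdot)u_0$ and $\varepsilon=\|u_L\|_X+Cm(T)$, with $C=C(K)\geqslant1$ such that $\|\mathrm L(\theta[v])\|_X\leqslant Cm(T)$ for all $v$. We show existence and uniqueness whenever $\varepsilon$ is below a threshold depending only on $K$. By Propositions~\ref{prop:B} and~\ref{prop:nash}, this is the case for small $T$, and for all $T$ if the data are small. In the latter case the solutions for different $T$ agree by uniqueness.

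\subsection{Existence}

We use $X$ for the bounds and the spaces $Z_a$ for the contraction. By Fatou's lemma, the sets below are complete for the corresponding $Z_a$ distance.

\step1 We solve $U=u_L+\mathrm B(U,U)$ in $\{U\in u_L+Z_\gamma:\|U\|_X\leqslant2\varepsilon\}$. For $U=u_L+z$ we have
\[
\mathrm B(U,U)=\mathrm B(u_L,u_L)+\mathrm B(U,z)+\mathrm B(z,u_L)\in Z_\gamma,
\]
by Lemma~\ref{lem:L4} and Proposition~\ref{prop:B}\,\textit{(iii)}. By Proposition~\ref{prop:B}, the map preserves the set and has Lipschitz constant $O(\varepsilon)$. Let $U$ be its fixed point.

\step2 We consider $\Phi(u)=u_L+\mathrm B(u,u)+\mathrm L(\theta[u])$ on $\{u\in U+Z_{1/4}:\|u\|_X\leqslant2\varepsilon\}$. We have $\|\Phi(u)\|_X\leqslant\varepsilon+O(\varepsilon^2)$ and
\[
\Phi(u)-U=\mathrm B(u,u-U)+\mathrm B(u-U,U)+\mathrm L(\theta[u])\in Z_{1/4}.
\]
Propositions~\ref{prop:B} and~\ref{prop:stab} give $\|\Phi(u)-\Phi(v)\|_{Z_{1/4}}\lesssim\varepsilon\|u-v\|_{Z_{1/4}}$. Let $u$ be the fixed point of $\Phi$, and let $\theta=\theta[u]$.

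\step3 We check the stated properties. Since $u-u_L\in Z_\gamma$ and $|u|^2\leqslant|u_L|^2+(|u|+|u_L|)|u-u_L|$, we have $u\in L^4(0,T;L^4)$. Hence $\partial_tu\in L^2(0,T;V')$. It follows that $u\in C([0,T];L^2)$ and that the energy equality holds, so $(u,\theta)$ is a Leray--Hopf solution. As $\Omega$ is bounded, $u\in L^\infty(\tau,T;L^4)$ for $\tau>0$. Remark~\ref{rem:H1}, applied from times at which $u\in V$, gives $u\in L^\infty(\tau,T;V)$ for all $\tau>0$.

Finally, H\"older's inequality on balls of radius less than $\sqrt t$ gives $\|v\|_M\lesssim M_{\sqrt t}(v)+\{v\}_t$. Since $M_{\sqrt t}(\mathrm L(\theta)(t))\leqslant\|\mathrm L(\theta)\|_{Z_{1/4}}$, the estimate \eqref{eq:main} follows from Propositions~\ref{prop:B} and~\ref{prop:nash}.\qed

\subsection{Uniqueness}

Let $(v,\vartheta)$ be any Leray--Hopf solution with the same data, so that $\vartheta=\theta[v]$.

\begin{lemma}\label{lem:rel}
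Let $W\in E_t$ satisfy $\partial_sW+AW=g\in L^2(0,t;V')$, $W\in L^\infty(\tau,t;V)$ for all $\tau>0$, and $|W||v|\in L^2(0,t;L^2)$. Then $w=v-W$ satisfies, for $s\leqslant t$,
\[
\|w(s)\|_2^2+2\int_0^s\|\nabla w\|_2^2\leqslant\|w(0)\|_2^2+2\int_0^s\Big(\langle\vartheta e_3-g,w\rangle+\int(v\cdot\nabla w)\cdot W\Big).
\]
\end{lemma}

\begin{proof}
We have $\partial_sv\in L^{4/3}(V')$, so mollification in time shows that on $(\tau,t)$
\[
\tfrac d{ds}\langle v,W\rangle=-2\langle\nabla v,\nabla W\rangle+\langle\vartheta e_3,W\rangle+\langle g,v\rangle-\int(v\cdot\nabla v)\cdot W.
\]
All terms are integrable down to $0$, and $\langle v,W\rangle$ is continuous. We integrate from $0$ and combine the result with the energy inequality for $v$, the energy equality for $W$, and the identity $\int(v\cdot\nabla W)\cdot W=0$.
\end{proof}

\step1 We show that $v-u_L\in Z_\gamma$. In this step, constants may depend on the data, $\Omega$ and $T$. Fix $t<T$. Put $N=\kappa t^{-1/2}$ with $\kappa>0$ small, $a=u_0\mathbf 1_{\{|u_0|\leqslant N\}}$, $W=S(\cdot)a$ and $\beta=\alpha/2$. Then
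\[
\|u_0-a\|_2^2\leqslant N^{-1}\|u_0\|_3^3,\qquad r^{-1/2}\|a\|_{2,B_r}\lesssim\min(1,Nr)\leqslant(Nr)^\beta.
\]
By \eqref{eq:sg} and Sobolev's inequality, $\{W(s)\}_s\lesssim\kappa^\beta(s/t)^{\beta/2}$. In view of \eqref{eq:mult}, Lemma~\ref{lem:rel} applies with $g=0$. We use $|v||W|\leqslant|W|^2+|w||W|$ and Lemma~\ref{lem:L4}, and we fix $\kappa$, independently of $t$, so small that the resulting multiple of $\|\nabla w\|_2^2$ is absorbed. This gives
\[
\|w\|_{E_s}^2\lesssim t^{1/2}+t^{2\gamma}+\int_0^s(\sigma/t)^\beta\|w(\sigma)\|_2^2\,\frac{d\sigma}\sigma,\qquad s\leqslant t.
\]
Gr\"onwall's lemma yields $\|w\|_{E_t}\lesssim t^\gamma$. Since $\|W-u_L\|_{E_t}\lesssim\|u_0-a\|_2\lesssim t^{1/4}$, the claim follows.

\step2 Now let $w=v-u$, which belongs to $Z_\gamma$, and let $\Theta=\vartheta-\theta$. Proposition~\ref{prop:B}\,\textit{(iii)} and $u\in L^4(L^4)$ show that $|u||v|\in L^2(L^2)$. So Lemma~\ref{lem:rel} applies with $W=u$, and the integrand on its right side equals $\langle\Theta e_3,w\rangle+\int(w\cdot\nabla w)\cdot u$. By \eqref{eq:mult}, the function $y(t)=\|w\|_{E_t}^2$ satisfies
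\[
y(t)\leqslant C\varepsilon^2\int_0^ty(s)\frac{ds}s+Ct^{1/2}\|\Theta\|_Y^2,\qquad C=C(K).
\]
Here $\|\Theta\|_Y<\infty$ by Proposition~\ref{prop:nash}. If $C\varepsilon^2\leqslant\gamma$, the integral operator multiplies each of $t^{2\gamma}$ and $t^{1/2}$ by at most $1/2$. Iterating from $y=O(t^{2\gamma})$, we obtain $\|w\|_{Z_{1/4}}\lesssim\|\Theta\|_Y<\infty$. Proposition~\ref{prop:stab} then gives $\|w\|_{Z_{1/4}}\lesssim\varepsilon\|w\|_{Z_{1/4}}$. Therefore $w=0$ and $\Theta=0$.\qed

\subsection{Exponential stabilization}

Let $T=\infty$. By Poincar\'e's inequality, $\|\theta(t)\|_2$ decays exponentially for $t\geqslant1$, and so does $\|\theta(t+1)\|_\infty\lesssim\|\theta(t)\|_1$. The energy equality gives $\frac d{dt}\|u\|_2^2+c_\Omega\|u\|_2^2\leqslant C_\Omega\|\theta\|_2^2$, so $\|u(t)\|_2$ decays exponentially. By \eqref{eq:main}, $\|u(t)\|_4$ is bounded for $t\geqslant\ell^2$. Interpolation gives the decay in $L^3$ and completes the proof of Theorem~\ref{thm:main}.\qed

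\section{Counterexamples}\label{sec:cex}

We write $x=(x',x_3)$ and $\nabla^\perp=(\partial_2,-\partial_1,0)$.

\subsection{A screen closed by viscosity}

Let $Q=(-2,2)^3$ and $f=\nabla^\perp\psi$, with $\psi\in C_c^\infty(Q)$. Let $J\subset[-1,1]$ be a finite union of nondegenerate compact intervals, and define the screen $\mathcal S=\{0\}\times J\times[-2,2]$. We denote by $\mathcal W$ the set of all $w\in L^2(\RR^3)^3$ such that
\begin{enumerate}[label=(\alph*)]
\item $\|w\|_2\leqslant\|f\|_2$;
\item $\langle w-f,\varphi\rangle=0$ for all $\varphi\in\Cs(Q\setminus\mathcal S)$;
\item $\int\sgn(x_1)(w-f)\cdot\nabla g=2\int_{\{x_1=0\}}f_1g$ for all Lipschitz $g$ compactly supported in $Q$ and vanishing on $\{x_1=0\}\setminus\mathcal S$.
\end{enumerate}
Fix $\xi\in C_c^\infty(\{|x'|<1/2\};[0,1])$ equal to $1$ for $|x'|\leqslant1/4$. For small $h>0$, with sums over $y\in\{0\}\times(J\cap h\mathbb Z)$, set
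\[
H_h(x')=-3+6\sum_y\xi\Big(\frac{4(x'-y)}h\Big),\qquad f_h=\nabla^\perp\Big(\psi+\sum_y\xi\Big(\frac{x'-y}h\Big)\big(\psi(y,x_3)-\psi\big)\Big).
\]
The graph of $H_h$ is a flat floor carrying a row of pillars. The field $f_h$ belongs to $\Cs(Q\cap\{x_3>H_h\})$, equals $f$ for $|x_1|\geqslant h$, and satisfies $\|f_h\|_\infty\lesssim\|f\|_\infty$.

We call an \emph{$h$-average} any field $w_h=h^{-1/2}\int_0^{\sqrt h}v\,dt$, where $v$ is a Leray--Hopf solution of
\[
\partial_tv-\Delta v+\nabla\pp+a\dv(v\otimes v)=0,\qquad v(0)=f_h,
\]
for some $a\in[0,1]$, in some bounded domain that coincides with $\{x_3>H_h\}$ inside $2Q$.

\begin{lemma}\label{lem:screen}
Let $\mathcal N:L^2(\RR^3)^3\to[0,\infty]$ be weakly lower semicontinuous, and let $c<\inf_{\mathcal W}\mathcal N$. If $h$ is small enough, then $\mathcal N(w_h)>c$ for every $h$-average $w_h$.
\end{lemma}

\begin{proof}
The energy inequality gives $\|w_h\|_2\leqslant\|f_h\|_2\to\|f\|_2$ and $\|\nabla w_h\|_2^2\leqslant h^{-1/2}\|f_h\|_2^2$. So it suffices to show that every weak limit $w$ of $h$-averages, as $h\to0$, satisfies (b) and (c).

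A field $\varphi$ as in (b) is an admissible test function for small $h$. Then $|\langle v(t)-f_h,\varphi\rangle|\leqslant C_{\varphi,f}\,t$, which gives (b). Next, for $|x_3|<2$ the field $w_h(\cdot,x_3)$ vanishes on the discs $\{|x'-y|<h/16\}$. The trace and Poincar\'e inequalities on the discs $\{|x'-y|<2h\}$ give $\|w_h\|_{L^2(\mathcal S)}^2\lesssim h\|\nabla w_h\|_2^2\to0$. Now (c) follows from the identity $\int\sgn(x_1)z\cdot\nabla g=-2\int_{\{x_1=0\}}z_1g$, applied to the divergence-free field $z=w_h-f$.
\end{proof}

We use two families of screens. The first has many slits.

\begin{lemma}\label{lem:many}
There are $f$ as above and $c_0>0$ such that, for each integer $N\geqslant1$, one can find $J$ and $\varphi\in\Cs(Q\setminus\mathcal S)$ with $\|f-\varphi\|_q\leqslant C_qN^{-1/q}$ for $1\leqslant q<2$, and
\[
\|w-f\|_{1,Q}\geqslant c_0,\qquad\|w-f\|_{p,Q}\geqslant c_pN^{1/p'}\qquad\text{for all }w\in\mathcal W,\ p>2.
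\]
\end{lemma}

\begin{proof}
Take $\psi=\psi_0(x')\psi_1(x_3)$, with $\psi_0=x_2$ near $[-1,1]^2$ and $\psi_1=1$ on $[-1,1]$. Let $J=\bigcup_{j=0}^{N-1}[\frac jN+\rho,\frac{j+1}N-\rho]$, with $\rho>0$ small.

Fix $g_0\in C_c^\infty((-1,1)\times(0,1)\times(-1,1))$ with $\int_{\{x_1=0\}}g_0=1$. Points have zero capacity in the plane. So there are Lipschitz functions $\Lambda_\rho(x')$, vanishing within distance $\rho$ of the points $(0,j/N)$, such that $g_0\Lambda_\rho\to g_0$ in $H^1$ as $\rho\to0$. By (a), and by (c) with $g=g_0\Lambda_\rho$, we can fix $\rho=\rho(N)$ so that $\int\sgn(x_1)(w-f)\cdot\nabla g_0\geqslant1$ on $\mathcal W$. This proves the $L^1$ bound.

Let $b_0\in C_c^\infty(-1,1)$ equal $1$ near $0$. Put $b(x')=x_2\,b_0\big(x_1/(x_2(1-x_2))\big)$ for $0<x_2<1$, and $b=0$ elsewhere. We cut $b$ off within distance $N\rho/2$ of the points $0$ and $e_2$. The result $b_\rho$ is smooth, equals $x_2$ near $\{0\}\times[N\rho,1-N\rho]$, and satisfies $|\nabla b_\rho|\lesssim1/\operatorname{dist}(x',\{0,e_2\})$. Therefore
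\[
\varphi=\psi_1(x_3)\,\nabla^\perp\Big(\psi_0-\frac1N\sum_{j=0}^{N-1}b_\rho(Nx'-je_2)\Big)
\]
vanishes near $\mathcal S$, and $\|f-\varphi\|_q^q\leqslant C_qN\cdot N^{-2}$ for $q<2$. Finally, (a) and (b) give
\[
c_0^2\lesssim\|f-w\|_2^2\leqslant2\langle f-w,f\rangle=2\langle f-w,f-\varphi\rangle\leqslant C_pN^{-1/p'}\|f-w\|_{p,Q}.\qedhere
\]
\end{proof}

The second family has a single slit, across which many scales build up a large pressure difference.

\begin{lemma}\label{lem:one}
For each large $n$ there are $f$ and $J$ such that $\|f\|_3\lesssim n^{1/3}$, and $\|w\|_M\gtrsim n^{1/2}$ for all $w\in\mathcal W$.
\end{lemma}

\begin{proof}
Let $s=e^{-n}$ and $J=[-1,-s^2]\cup[s^2,1]$. Take a radial $\chi\in C_c^\infty(B_1(0))$ equal to $1$ on $B_{1/2}(0)$, and set
\[
\Gamma(x)=\frac{\chi(x)-\chi(x/s)}{|x|},\qquad f=\nabla^\perp(x_2\Gamma).
\]
The field $f$ is supported in $\{s/2\leqslant|x|\leqslant1\}$ and $|f|\lesssim1/|x|$. Hence $\|f\|_3\lesssim n^{1/3}$ and $\|f\|_M\lesssim1$.

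Let $w\in\mathcal W$, $z=w-f$ and $m=\|z\|_M$. Let $\Lambda(x')$ equal $0$ for $|x'|\leqslant s^2$, $1$ for $|x'|\geqslant s$, and $n^{-1}\log(|x'|/s^2)$ in between. On $\{x_1=0,\ s\leqslant|x|\leqslant1/2\}$ we have $f_1\Gamma=x_3^2/|x|^4$, and the rest of the plane contributes $O(1)$ to $\int f_1\Gamma\Lambda$. So (c), with $g=\Gamma\Lambda$, gives
\begin{equation}\label{eq:n}
n\lesssim\int\sgn(x_1)\,z\cdot\big(\Gamma\nabla\Lambda-(1-\Lambda)\nabla\Gamma+\nabla\Gamma\big).
\end{equation}
There are $O(n)$ dyadic shells $\{|x|\sim r\}$ with $s\lesssim r\lesssim1$. On each of them, the $L^2$ norms of $z$, $\Gamma\nabla\Lambda$ and $(1-\Lambda)\nabla\Gamma$ are $\lesssim mr^{1/2}$, $\lesssim(nr)^{-1/2}$ and $\lesssim sr^{-3/2}$ respectively. The first two terms in \eqref{eq:n} thus contribute $O(m\sqrt n)$.

For the third term, (b) gives $z=\nabla q$ in $Q\setminus\mathcal S$. We have $\partial_1\Gamma=0$ on $\{x_1=0\}$, and $\Delta\Gamma=k-s^{-3}k(\cdot/s)$ for a fixed radial $k\in C_c^\infty(B_1(0))$. We integrate by parts on each side of the plane and use Poincar\'e's inequality:
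\[
\Big|\int\sgn(x_1)\,z\cdot\nabla\Gamma\Big|\lesssim m+|q_1^+-q_1^-|+|q_s^+-q_s^-|,
\]
where $q_r^\pm$ is the mean of $q$ over $\{|x'|<r,\ |x_3|<r,\ \pm x_1>0\}$.

For almost every $x_3$, the function $q(\cdot,x_3)$ is $H^1$ on both half-discs of radius $r$, and on the full disc of radius $s^2$. We connect the two half-discs through a chain of $O(n)$ dyadic half-annuli and this small disc. By the Poincar\'e and Cauchy--Schwarz inequalities, the two means differ by $\lesssim\sqrt n\,\|z(\cdot,x_3)\|_{2,\{|x'|<r\}}$. Averaging in $x_3$ gives $|q_r^+-q_r^-|\lesssim m\sqrt n$. Thus \eqref{eq:n} yields $m\gtrsim\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
\textbf{Step 1:} We choose the profiles. For large odd $k$, put $p_k=2+1/k$. We apply Lemma~\ref{lem:many} with $N\geqslant k$ large, and then Lemma~\ref{lem:screen}. We obtain $h=h_k$ such that all $h$-averages satisfy
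\begin{equation}\label{eq:odd}
\|w_h-f\|_{p_k,Q}\geqslant k,\qquad\|w_h-f\|_{1,Q}\geqslant c_0/2.
\end{equation}
We also require that $\operatorname{supp}\varphi\subset\{x_3>H_h\}$ and $\|f_h-f\|_2+h^{1/4}\|\nabla\varphi\|_2\leqslant1/k$. For large even $k$, we apply Lemma~\ref{lem:one} with $n=k$ and obtain $h=h_k$ such that
\begin{equation}\label{eq:even}
\|f_h\|_3\lesssim k^{1/3},\qquad\|w_h\|_M\gtrsim k^{1/2}\quad\text{for all $h$-averages}.
\end{equation}

\step2 We build the domain. Let $\Omega_0$ be a smooth bounded domain which coincides with $\{x_3>0\}$ in $(-1,1)^3$. Let $y_k=(2^{-k},0)$, let $0<r_k\ll2^{-k}$, and set
\[
H(x')=\sum_kr_k\Big(3+H_{h_k}\Big(\frac{x'-y_k}{r_k}\Big)\Big),\qquad\Omega=\Omega_0\setminus\{x\in(-1,1)^3:x_3\leqslant H(x')\}.
\]
The $k$-th term has modulus of continuity $\min(L_ks,6r_k)$, with $L_k$ independent of $r_k$. This is at most $\omega(s)$ if $r_k$ is small enough. The terms are nonnegative with disjoint supports, so $H$ is their supremum and has modulus $\omega$. It is smooth away from $0$. The preimage of $\Omega$ under $x\mapsto(y_k,3r_k)+r_kx$ is admissible in the definition of an $h_k$-average.

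\step3 We prove \textit{(i)}, taking $a=0$. Suppose that the quotient is bounded for some $p$. It is invariant under dilations, so the same bound holds in the rescaled domains for $t\leqslant\sqrt{h_k}$. If $p>2$, then $\|w_h\|_p$ is bounded along odd $k$, which contradicts \eqref{eq:odd}.

If $p<2$, consider the datum $f_h-\varphi$, whose $L^p$ norm tends to $0$. Since $\|e^{-tA}\varphi-\varphi\|_2\leqslant\sqrt t\,\|\nabla\varphi\|_2$, the time average of its evolution is $w_h-f+o(1)$ in $L^1(Q)$. This contradicts \eqref{eq:odd} again.

\step4 We prove \textit{(ii)}, taking $k$ even and $a=k^{-2/5}$. The formula $u(r_k^2t,(y_k,3r_k)+r_kx)=ar_k^{-1}v(t,x)$ is a bijection between the solutions $v$ above and the Leray--Hopf solutions of the Navier--Stokes equations in $\Omega$ with the corresponding datum $u_0^k$. It multiplies the norms of $L^3$ and $M$ by $a$. With $t_k=r_k^2\sqrt{h_k}$, \eqref{eq:even} gives $\|u_0^k\|_3\lesssim k^{-1/15}$ and $\sup_{t<t_k}\|u^k(t)\|_M\gtrsim k^{1/10}$.
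\end{proof}

\subsection{Uniform domains without $L^p$ theory}

\begin{proof}[Proof of Theorem~\ref{thm:dust}]
We may assume $p\leqslant6$. We first build an edge along which potential flows are very singular. We then excite this singularity through the drag on a Cantor set.

\step1 For small $\epsilon>0$, let $P=[1+\epsilon,2]\times[-1,1]$ and
\[
\Sigma=(-8,8)^2\setminus\Big(\{0\}\cup\bigcup_{j\geqslant0}\pm2^{-j}P\Big),\qquad D=\Sigma\times(-8,8).
\]
The rectangles have a fixed shape, and consecutive ones are separated by channels of relative width comparable to $\epsilon$. Hence $\Sigma$ and $D$ are uniform.

Take $0\leqslant\psi\in C_c^\infty(\{|x'-e_2|<1/4\})$, not identically zero. Choose a field $g_1\in C_c^\infty(\Sigma\cap\{|x'|<2\})^2$ with $-\dv g_1=\psi(x_1,x_2)-\psi(x_1,-x_2)$. For $\rho=2^{-n}$ put $g=\rho^{-1}g_1(\cdot/\rho)$, and let $G$, with mean zero, solve $\DN G=\dv g$ in $\Sigma$. Then $G$ is odd in $x_2$, and it is a positive supersolution in $\Sigma^+=\Sigma\cap\{x_2>0\}$. Comparison with the Dirichlet problem in a disc gives $G(0,\rho)\gtrsim1$.

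Let $\zeta$ be the product of a cutoff between the radii $\rho/4$ and $\rho/2$, vanishing near $0$, with the following function on $\Sigma^+$: it rises linearly from $0$ to $1$ along each half-channel, equals $\min(x_2,1)$ for $|x_1|>2$, and equals $1$ elsewhere. Then $\zeta=0$ on $\{x_2=0\}$, and each channel costs $O(\epsilon)$ in Dirichlet energy. Testing with $\zeta^2/(G+\kappa)$ and letting $\kappa\downarrow0$, we get
\[
\int_{\Sigma^+}\zeta^2|\nabla\log G|^2\leqslant4\int_{\Sigma^+}|\nabla\zeta|^2\lesssim1+\epsilon n.
\]
So the means of $\log G$ on the arcs of radii $\rho$ and $1$ of the sector $\{2|x_1|<x_2\}$ differ by $\lesssim\sqrt{n(1+\epsilon n)}$, with an absolute constant. On the smaller arc $G\gtrsim1$, by the same comparison as above. By Harnack's inequality we can therefore fix $\epsilon$ so that, for large $n$,
\[
m:=G(5,1)\geqslant\rho^\nu,\qquad\nu:=\tfrac12\big(1-\tfrac2p\big).
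\]

We regard $g$ and $z=(g-\nabla G)/m$ as horizontal fields on $D$. Then $z=\PP g/m$ in $D$, and $\|g/m\|_{p'}\lesssim\rho^\nu$. Let $B=B_1((5,0,0))$. In $2B$ the function $G$ is harmonic, odd in $x_2$ and positive for $x_2>0$. By the Poisson formula, $z$ is bounded in $C^3(\bar B)$, and $|z|\gtrsim1$ on a fixed concentric ball $B'\Subset B$, uniformly in $n$. Choose $u\in\Cs(B)$, bounded in $C^2$, with $u=z$ on $B'$.

\step2 We claim that for $0<\delta<1$ there is $z_\delta\in V(D)$ with $z_\delta=z$ on $B'$ and
\begin{equation}\label{eq:rate}
\|z_\delta-z\|_2+\delta\|\nabla z_\delta\|_2\lesssim\delta^c\rho^{-C},
\end{equation}
where $c,C>0$ depend only on $D$ and may change from line to line.

Letting $\lambda\to\infty$ in Theorem~\ref{thm:res}\,\textit{(ii)} gives $\|z\|_{p_0}\lesssim\rho^{-C}$. Cut $z$ off at distance $\sqrt\delta$ from $\partial D$. By H\"older's inequality and interior estimates, the result $\tilde z\in H^1_0(D)$ satisfies \eqref{eq:rate}. Let $v\in V(D)$ solve $v-\delta^2\Delta v+\nabla\pp=z$. By \eqref{eq:split} and rescaling, $\pp=q+\pi$ with $\|\nabla q\|_2+\delta^{-1}\|\pi\|_2\lesssim\|z\|_2$. Test the equation with $v-\tilde z$. Up to sign, the pressure term equals
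\[
\langle\nabla q,\tilde z-z\rangle-\langle\pi,\dv\tilde z\rangle=O(\delta^c\rho^{-C}).
\]
Hence $v$ satisfies \eqref{eq:rate} too. Finally, take $\chi\in C_c^\infty(B)$ equal to $1$ near $\bar B'$. We obtain $z_\delta$ from $v+\chi(z-v)$ by correcting its divergence in $B\setminus\bar B'$. The correction has $H^1$ norm $\lesssim\|z-v\|_2$, which proves the claim.

Fix $N$ such that the right side of \eqref{eq:rate} is $O(\rho)$ when $\delta\sim\rho^N$.

\step3 Let $\mathcal C\subset B'$ be a product of three congruent self-similar Cantor sets, of total dimension $3-\kappa$, where $0<\kappa<\min(1,\nu/N)$. Put $\Omega=D\setminus\mathcal C$. This domain is uniform, since one can move away from $\mathcal C$ through gaps of geometrically increasing size. Let $\delta\sim\rho^N$ be the side of the cubes of some generation of $\mathcal C$. Set
\[
\mathfrak a(v,v')=\langle v,v'\rangle+\delta^2\langle\nabla v,\nabla v'\rangle,\qquad f=u-\delta^2\Delta u,\qquad y=(1+\delta^2A)^{-1}\PP f\in V(\Omega).
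\]
Then $e=u-y\in V(D)$ is $\mathfrak a$-orthogonal to $V(\Omega)$, and $\mathfrak a(e,e)\lesssim1$.

The set $\mathcal C$ has positive capacity. By self-similarity, $\|y\|_{2,Q'}\lesssim\delta\|\nabla y\|_{2,Q'}$ on each cube $Q'$ of the chosen generation, and there are about $\delta^{\kappa-3}$ such cubes. On them $|u|\gtrsim1$ and $|\nabla u|\lesssim1$, so $\mathfrak a(e,e)\gtrsim\delta^\kappa$ for large $n$. Since $y$ and $z_\delta-u$ belong to $V(\Omega)$, and $u$ and $g$ have disjoint supports,
\[
\rho^{N\kappa}\lesssim\mathfrak a(e,e)=\mathfrak a(e,z_\delta)=\langle e,z\rangle+O(\rho)=-\langle y,g/m\rangle+O(\rho)\lesssim\rho^\nu\|y\|_p+\rho.
\]
Thus $\|y\|_p\to\infty$ as $n\to\infty$.

Suppose now that $\|e^{-tA}\tilde f\|_p\lesssim\|\tilde f\|_\infty$ for $\tilde f\in\Cs(\Omega)$ and $t<1$. This then holds for all $t$, because $p\leqslant6$. In Step 1 we may take $u=\operatorname{curl}\Psi_0$ with $\Psi_0\in C_c^\infty(B)$ bounded in $C^3$, so that $f=\operatorname{curl}\Psi$ with $\|\nabla\Psi\|_\infty\lesssim1$. Let $T_j(x)=(\tau^1_j(x_1),\tau^2_j(x_2),\tau^3_j(x_3))$ tend to the identity, where the $\tau^i_j$ are smooth and locally constant near the respective Cantor sets, with derivatives in $[0,1]$ tending to $1$ almost everywhere. The fields $\operatorname{curl}(\Psi\circ T_j)\in\Cs(\Omega)$ are uniformly bounded and converge to $f$ in $L^2$. Since $y=\int_0^\infty e^{-t}S(\delta^2t)f\,dt$, we get $\|y\|_p\lesssim1$, a contradiction.
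\end{proof}

\appendix
\section{Appendix: Analysis in uniform domains}\label{app}

Here $\Omega$ is bounded and $K$-uniform, and constants depend only on $K$.

\begin{proposition}\label{prop:geo}
\leavevmode
\begin{enumerate}
\item For $x\in\Omega$, $r\leqslant\ell$ and $\delta>0$, one has $|\Omega_r(x)|\gtrsim r^3$ and $|\Omega_r(x)\cap\{d<\delta r\}|\lesssim\delta^\eta r^3$.
\item For all centers and radii,
\[
\inf_c\|g-c\|_{6,\Omega_r}\lesssim\|\nabla g\|_{2,\Omega_{Cr}},\qquad\inf_c\|g-c\|_{2,\Omega_r}\lesssim\|\nabla g\|_{6/5,\Omega_{Cr}}.
\]
\item If $\nabla\pp=g+\dv G$ in $\Omega$, then $\inf_c\|\pp-c\|_{2,\Omega_r}\lesssim r\|g\|_{2,\Omega_{Cr}}+\|G\|_{2,\Omega_{Cr}}$. Moreover, $V=\{u\in H^1_0:\dv u=0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in\Omega$ and $r\leqslant\ell$. Following a curve from $x$ to a distant point, we find $x_r\in B_{r/2}(x)$ with $d(x_r)\gtrsim r$. This gives the volume bound. It also shows that, for some fixed integer $L$, every cube of side at most $\ell$ has one of its $L^3$ congruent subcubes at distance at least the side of that subcube from $\partial\Omega$. Iterating this yields the second bound in \textit{(i)}.

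Join each $y\in\Omega_r(x)$ to $x_r$ by a curve as in the definition of uniformity. Along it, $d(z)$ is at least a fixed multiple of the length from $y$ to $z$. So the union $D$ of the balls of radius $\frac12\min(d(z),r)$, centered at the points $z$ of these curves, is a John domain with controlled constant, and $\Omega_r(x)\subset D\subset\Omega_{Cr}(x)$. The domain $\Omega$ is itself a John domain.

In a John domain the Sobolev--Poincar\'e inequalities hold \cite{Bo}. Also, each $k\in C_c^\infty(D)$ with mean zero equals $\dv v$ for some $v\in C_c^\infty(D)^3$ with $\|\nabla v\|_2\lesssim\|k\|_2$, see \cite{ADM,DRS}. In both cases the constants depend only on the John constant. The first fact gives \textit{(ii)}. Testing with $v$ gives the estimate in \textit{(iii)}, and correcting the divergence of smooth approximations identifies $V$.
\end{proof}

By \cite[Chapters 2 and 3]{GSC}, the Neumann Laplacian of a uniform domain satisfies the scale-invariant parabolic Harnack inequality. We use the following standard consequences; for $t>\ell^2$ they also rely on the spectral gap, which is $\gtrsim\ell^{-2}$. We call $h\in H^1(\Omega)$ \emph{Neumann-harmonic} in $\Omega_R$ if $\int\nabla h\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$ vanishing outside a compact subset of $B_R$.

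\begin{proposition}\label{prop:heat}
There is $\alpha=\alpha(K)\in(0,1)$ with the following properties. Let $k_t$ be the kernel of $e^{t\DN}$ if $t\leqslant\ell^2$, and this kernel minus $|\Omega|^{-1}$ if $t>\ell^2$. For $x,\tilde x,y\in\Omega$ with $|x-\tilde x|\leqslant4\sqrt t$,
\[
|k_t(x,y)|+t|\Delta_xk_t(x,y)|+\Big(\frac{\sqrt t}{|x-\tilde x|}\Big)^\alpha|k_t(x,y)-k_t(\tilde x,y)|\lesssim t^{-3/2}e^{-c|x-y|^2/t}.
\]
If $h$ is Neumann-harmonic in $\Omega_R(x)$, with $x\in\Omega$ and $R\leqslant\ell$, then for $r\leqslant R/2$
\[
\operatorname*{osc}_{\Omega_r(x)}h\lesssim(r/R)^\alpha R^{-3/2}\inf_c\|h-c\|_{2,\Omega_R(x)}.
\]
\end{proposition}

\begin{proposition}[Gehring's lemma, {\cite[Chapter V]{Gi}}]\label{prop:gehring}
Let $0\leqslant g,h\in L^2_{\rm loc}(\RR^3)$ satisfy, for some $C\geqslant2$ and all balls $B$,
\[
\Big(\fint_Bg^2\Big)^{1/2}\leqslant C\Big(\fint_{CB}g^{6/5}\Big)^{5/6}+C\Big(\fint_{CB}h^2\Big)^{1/2}.
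\]
There are $p_1>2$ and $C'$, depending only on $C$, such that for $2\leqslant p\leqslant p_1$ and all balls $B$,
\[
\Big(\fint_Bg^p\Big)^{1/p}\leqslant C'\Big(\fint_{2B}g^2\Big)^{1/2}+C'\Big(\fint_{2B}h^p\Big)^{1/p}.
\]
\end{proposition}

\end{document}
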